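# A short self-contained proof that $a^x+b^y=c^z$ has at most three solutions when $\max\{a,b,c\}$ is large

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Le proved that, for coprime integers $a,b,c>1$ with $\max\{a,b,c\}>5\times10^{27}$, the equation $a^x+b^y=c^z$ has at most three solutions in positive integers. We give a short proof using only congruences and elementary linear algebra. It quotes no estimate for linear forms in logarithms and no theorem on Diophantine equations.

## 1. Introduction

Fix coprime integers $a,b,c>1$. A *solution* is a triple $(x,y,z)$ of positive integers with
$$a^x+b^y=c^z .$$
If a solution exists, then $a,b,c$ are pairwise coprime.

**Theorem.** *If $\max\{a,b,c\}>2^{91}$, there are at most three solutions.*

Since $2^{91}<2.5\times10^{27}$, this contains the theorem of Hu and Le [4], whose threshold is $5\times 10^{27}$.

### Previous results

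The proof in [4] combines a gap principle with three deep results:

- the Laurent–Mignotte–Nesterenko bound for linear forms in two logarithms [7];
- a 2-adic analogue of that bound, due to Bugeaud;
- Bennett's theorem [1] that $A^m-B^n=k$ has at most two solutions.

Stronger statements are known. Scott and Styer [10] used quadratic fields to show that there are at most two solutions when $c$ is odd. Hu and Le [5] obtained the same bound when $\max\{a,b,c\}\ge10^{62}$, building on [4] and [10]. Miyazaki and Pink [8] combined these results with further arguments and extensive computation to prove that there are at most two solutions unless $\{a,b\}=\{3,5\}$ and $c=2$. All earlier proofs known to me that cover general even $c$ rest on quoted estimates for linear forms in logarithms.

### What is new

The contribution of this paper is the proof. It uses none of the results above, no number fields and no machine computation. It does not split into cases according to which base is largest or which is even. It consists of two propositions, in which $(x_i,y_i,z_i)$ denote distinct solutions.

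**Proposition 1.** *Any three solutions with $z_1\le z_2\le z_3$ satisfy $c^{z_1}<6\,c^{3(z_3-z_1)}$.*

**Proposition 2.** *There are no three solutions with $c^{z_1}>2^{91}$ and $1.3\,z_1\le z_2\le z_3$.*

**Proof of the Theorem.** Suppose there are four solutions, with $z_1\le z_2\le z_3\le z_4$. Then $c^{z_1}\ge\max\{a,b,c\}>2^{91}$, so $6<c^{0.1z_1}$. Proposition 1 gives $0.9z_1<3(z_3-z_1)$, that is, $z_3>1.3z_1$. The first, third and fourth solutions now contradict Proposition 2. ∎

Proposition 1 replaces Bennett's theorem and lets us work modulo powers of $c$ alone. In Proposition 2 we do not bound the exponents in terms of $a,b,c$. We work instead with the fractions $-a^{x_i}/b^{y_i}$, each of which is congruent to $1$ modulo a number larger than its own numerator and denominator. For such fractions a determinant argument succeeds with very crude estimates, so it can be given briefly and in full.

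### Credit

The determinant in Section 4 is a stripped-down interpolation determinant in the sense of Laurent [6]. The general version for composite moduli is due to Bugeaud [2], and Miyazaki and Pink [9] applied Bugeaud's estimates to this equation modulo powers of $c$. The nonvanishing argument in Step 3 is that of Nesterenko's zero lemma in [7]. Step 1 is a variant of the gap principle of [4, 5, 8]. Lemma 3 is due to Hu and Le [3, Lemma 3.3]. Everything we need from these sources is proved here.

## 2. Preliminaries

Congruences are applied to rational numbers whose denominators are prime to the modulus. For a prime $\ell$, let $\operatorname{ord}_\ell$ denote the $\ell$-adic valuation.

We use the familiar rule for lifting the exponent. Let $m>1$ with $m\not\equiv2\pmod 4$, and let $u\in\mathbb Q$ satisfy $\operatorname{ord}_\ell(u-1)=\operatorname{ord}_\ell(m)$ for every prime $\ell\mid m$. Then
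$$\operatorname{ord}_\ell(u^n-1)=\operatorname{ord}_\ell(mn)\qquad(\ell\mid m,\ n\in\mathbb Z).\tag{1}$$
Indeed, by the binomial theorem, raising to a power prime to $\ell$ preserves $\operatorname{ord}_\ell(u-1)$, and each raising to the $\ell$-th power increases it by exactly one.

**Lemma 3.** *Distinct solutions $(x,y,z)$ and $(x',y',z')$ satisfy $xy'\ne x'y$.*

*Proof.* Otherwise, after exchanging the two solutions if necessary, there are coprime integers $A,B>1$ and coprime positive integers $k<n$ with
$$A^k+B^k=c^z,\qquad A^n+B^n=c^{z'},\qquad z<z'.$$
Modulo $c^z$ we have $(A/B)^k\equiv(A/B)^n\equiv-1$, so $A/B\equiv\pm1$ by Bézout's identity. As $c^z>2$, it follows that $A/B\equiv-1$ and $n$ is odd. Hence $c^z\mid A+B$, which forces $k=1$.

If $c$ were even, then $c^{z'-z}=A^{n-1}-A^{n-2}B+\dots+B^{n-1}$ would be a sum of $n$ odd numbers, and so would be odd. Thus $c$ is odd, and (1) with $u=-A/B$ and $m=c^z$ gives $c^{z'}\mid nc^z$. Therefore $A^n+B^n\le n(A+B)$. This is false, since $2^{n-1}>n$ for $n\ge3$. ∎

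## 3. Proof of Proposition 1

Put $C=c^{z_1}$ and $Q=c^{z_3-z_1}$, and suppose that $C\ge6Q^3$. Denote the three pairs $(a^x,b^y)$ by $(A_i,B_i)$, renumbered so that
$$A_1/B_1<A_2/B_2<A_3/B_3 .$$
Each sum $A_i+B_i$ is a multiple of $C$ and is at most $QC$. Exchanging $a$ and $b$ and reversing the numbering if necessary, we may assume $A_2>B_2$. Then $A_2,A_3>C/2$. Put
$$\alpha=A_1A_3/A_2,\qquad \beta=B_1B_3/B_2 .$$
Since $A_i\equiv-B_i\pmod C$, we have $\alpha+\beta\equiv0\pmod C$. We shall show that the numerator of the positive number $\alpha+\beta$ is less than $C$, a contradiction.

Write $\xi^+=\max\{1,\xi\}$. For $i<j$, the fraction $(A_j/A_i)(B_i/B_j)$ exceeds $1$ and is congruent to $1$ modulo $C$. Its numerator therefore exceeds $C$:
$$(A_j/A_i)^+\,(B_i/B_j)^+>C.\tag{2}$$

Take $(i,j)=(2,3)$ in (2). Since $A_3/A_2<2Q<C$, we get $B_2/B_3>C/(2Q)$. Hence $\beta<2Q^2$.

Take $(i,j)=(1,2)$ in (2). Since $(B_1/B_2)^+\le\beta^+<C$, we get $A_2/A_1>C/\beta^+$. Hence both $\alpha$ and $A_1$ are less than $Q\beta^+$. In particular $A_1<2Q^3<C/2$, so $B_1>C/2$. Thus
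$$1/\alpha<A_2/A_3<2Q,\qquad 1/\beta<B_2/B_1<2Q .$$

Write $\alpha=\alpha'/\alpha''$ and $\beta=\beta'/\beta''$ in lowest terms. These numbers are integral powers of $a$ and $b$, so each has numerator or denominator equal to $1$. The bounds above therefore give
$$\alpha'\le Q\beta',\qquad \alpha''<2Q,\qquad \beta'\beta''<2Q^2 .$$
Hence $\alpha'\beta''+\alpha''\beta'<2Q^3+4Q^3\le C$, as required. ∎

## 4. Proof of Proposition 2

Suppose that three such solutions exist. So that (1) applies, put $d=c/2$ if $c^{z_1}\equiv2\pmod4$ (which forces $z_1=1$), and put $d=c$ otherwise. Let
$$m=d^{z_1},\qquad t=z_2/z_1\ge1.3,\qquad T=z_3/z_1,\qquad M=d^{z_3}=m^T .$$
Then $m\not\equiv2\pmod 4$, $c^{z_1}\le2m$ and $m>2^{90}$. The numbers
$$u_i=-a^{x_i}/b^{y_i}=1-c^{z_i}/b^{y_i}$$
satisfy $u_i\equiv1\pmod{d^{z_i}}$, and (1) holds for $u=u_1$.

### Step 1. $T$ is large

By Lemma 3, the integers
$$p=x_2y_3-x_3y_2,\qquad q=x_1y_3-x_3y_1,\qquad e=x_1y_2-x_2y_1$$
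are nonzero. In particular, $u_1$ and $u_2$ are multiplicatively independent. We have $x_i,y_i<(z_i/z_1)\log_2(2m)$, so
$$|p|,|q|<tT\,(\log_2 2m)^2<tT\,m^{0.15}.\tag{3}$$
The last inequality holds at $m=2^{90}$, where it reads $91^2<2^{13.5}$, and by monotonicity it holds for all larger $m$.

Comparing exponents of $a$ and $b$ gives $u_1^pu_3^e=\pm u_2^q$. The sign is $+$, since every $u_i\equiv1\pmod m$. Thus
$$u_1^p\equiv u_2^q\pmod M.\tag{4}$$
In particular $u_1^p\equiv1\pmod{d^{z_2}}$. By (1), $d^{z_2}\mid mp$, so $|p|\ge m^{t-1}$. Together with (3), this gives
$$tT>m^{t-1.15}>2^{90(t-1.15)}>7^4t^5 .$$
The last inequality holds at $t=1.3$, since $2^{13.5}>10^4>7^4\cdot1.3^5$, and by monotonicity it holds for all larger $t$. So $T>(7t)^4$. Define
$$L=\lfloor T^{1/4}\rfloor,\qquad K=L^3,\qquad N=KL=L^4 .$$
Then $L\ge9$, $L>6t$ and $m^N\mid M$.

### Step 2. A set of integer points

By (1), $u_1$ has order $M/m$ modulo $M$. Its powers therefore fill all $M/m$ residue classes that are congruent to $1$ modulo $m$. So $u_2\equiv u_1^\nu\pmod M$ for some integer $\nu\ge0$. Now (4) and (1) give $mp\equiv mq\nu\pmod M$.

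Put $W=b^{(2y_1+y_2)L^2}$. To each point $(r,s)$ of the integer grid $0\le r<2L^2$, $0\le s<L^2$, attach the integers
$$n=r+\nu s,\qquad X=m(qr+ps),\qquad Y=Wu_1^ru_2^s .$$
They satisfy
$$X\equiv mqn,\qquad Y\equiv Wu_1^n\pmod M.\tag{5}$$
Using (3), $T<(L+1)^4$, $L\ge 9$, $L>6t$ and $m>2^{90}$, we obtain
$$\begin{aligned}
|X|&<3L^2tT\,m^{1.15}<(L+1)^7m^2\le 2^{7L}m^2\le m^{L/3},\\
|Y|&\le(2m)^{(2+t)L^2}\le m^{1.1(2+t)L^2}\le m^{3tL^2}\le m^{K/2}.
\end{aligned}\tag{6}$$
Taking $(r,s)=(1,0)$ shows that also $|q|<m^{L/3}$.

*Distinct grid points have distinct values of $X$.* Indeed, suppose two points have $X=X'$. Then $M\mid mq(n-n')$ by (5), so $M\mid q(Y-Y')$ by (1) and (5). But
$$|q(Y-Y')|\le2m^{L/3+K/2}<m^N\le M.$$
Hence $Y=Y'$. The two points coincide because $u_1$ and $u_2$ are multiplicatively independent.

### Step 3. A nonzero determinant

Form the integer matrix with entries $X^kY^l$. Its $N$ rows are indexed by the pairs $(k,l)$ with $0\le k<K$ and $0\le l<L$, and its columns by the grid points. We claim that the rows are linearly independent.

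If they are not, then a relation
$$\sum_{l\in I}P_l(X)\,Y^l=0$$
holds at every grid point, where $I$ is a nonempty subset of $\{0,\dots,L-1\}$ and the $P_l$ are nonzero polynomials of degree less than $K$. Consider the polynomial
$$D(\xi)=\det\big(P_l(\xi+imq)\,u_1^{il}\big)_{0\le i<|I|,\ l\in I}.$$
Its degree is at most $\sum_l\deg P_l<N$. Its coefficient in degree $\sum_l\deg P_l$ is the product of the leading coefficients of the $P_l$ and the Vandermonde determinant of the distinct numbers $u_1^l$. So $D\ne0$.

Now take any of the $N$ grid points with $r,s<L^2$. For $0\le i<|I|$, the point $(r+i,s)$ is also in the grid, and it carries the values $X+imq$ and $u_1^iY$. The relation at these points says that the matrix defining $D(X)$ annihilates the nonzero vector $(Y^l)_{l\in I}$. Hence $D(X)=0$. By Step 2, $D$ has $N$ distinct roots, which is impossible. This proves the claim.

We can therefore choose $N$ columns whose determinant $\Delta$ is a nonzero integer.

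### Step 4. The determinant is too small

Fix a row $(k,l)$, and choose an integer $w$ with $u_1^l\equiv1+mw\pmod M$. By (5) and the binomial theorem, every grid point satisfies
$$X^kY^l\equiv q^kW^l\sum_{0\le i<N-k}m^{k+i}\,w^i\,n^k\binom ni\pmod{m^N}.$$
The polynomial $n^k\binom ni$ is integer-valued of degree $k+i$. By Newton's interpolation formula, it is an integer combination of the polynomials $\binom nj$ with $j\le k+i$.

Let $\mathbf e_j\in\mathbb Z^N$ be the vector of values of $\binom nj$ at the chosen columns. We have shown that each row of $\Delta$ has the form
$$\gamma_0\mathbf e_0+\gamma_1m\,\mathbf e_1+\dots+\gamma_{N-1}m^{N-1}\mathbf e_{N-1}+m^N\mathbf f,$$
where $\gamma_j\in\mathbb Z$ and $\mathbf f\in\mathbb Z^N$ depend on the row. Expand $\Delta$ multilinearly in its rows. A term that uses some $\mathbf e_j$ twice vanishes. Every other term is divisible by $m^{0+1+\dots+(N-1)}$. As $\Delta\neq0$, we get
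$$|\Delta|\ge m^{N(N-1)/2}.$$

On the other hand, by (6) the entries of row $(k,l)$ are at most $m^{kL/3+lK/2}$ in absolute value. The averages of $k$ and $l$ over the $N$ rows are less than $K/2$ and $L/2$, respectively. Therefore
$$|\Delta|\le N!\,m^{N^2/6+N^2/4}\le N^Nm^{5N^2/12}.$$

Comparing the two bounds gives $m^{(N-6)/12}\le N$, and hence $2^{N-6}\le N$. This is false, since $N\ge9^4$. Proposition 2 follows, and with it the Theorem. ∎
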